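\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\av}{{\textstyle\int}}

\title{The Optimal Degree of Expanding\\ Random Balanced Cayley Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a random $m$-element subset of a finite group $G$ of order $n$. The balanced Cayley complex $Y_{A,k}$ has a $k$-simplex for each $(k+1)$-tuple of elements of $G$ with product in $A$. Meshulam proved that its spectral gap $\mu_{k-1}(Y_{A,k})$ is with high probability at least $(1-\epsilon)m$ when $m$ is of order $k^2\epsilon^{-2}\log n$. We show that for an absolute constant $C$ and every group of order $n\ge n_0(k)$,
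\[
m\ge \frac{Ck\log(k+1)\log n}{\epsilon^2}\quad\text{implies}\quad
\Pr\big[\mu_{k-1}(Y_{A,k})<(1-\epsilon)m\big]\le \frac1{n^2}.
\]
Elementary abelian $2$-groups show that this is optimal in $k$, $n$ and $\epsilon$, up to the value of $C$. Without any assumption on $n$, we prove that $m\ge k^{1+o(1)}\epsilon^{-2}\log n$ suffices.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group of order $n\ge2$. Alon and Roichman \cite{AR} proved that $O_\epsilon(\log n)$ random elements of $G$ define, with high probability, a Cayley graph whose spectral gap is at least $1-\epsilon$ times its degree. Proofs based on matrix concentration were given in \cite{LR,LS}. They replace $n$ by the sum $D(G)$ of the degrees $d_\rho$ of the irreducible representations $\rho$ of $G$. Since $\sqrt n\le D(G)\le n$, we will not need to distinguish between $\log D(G)$ and $\log n$.

For a simplicial complex $X$ with coboundary operators $d_j$ on real cochains, the \emph{spectral gap} $\mu_j(X)$ is the least eigenvalue of the reduced Laplacian $d_{j-1}d_{j-1}^*+d_j^*d_j$. Beit-Aharon and Meshulam \cite{BM} extended the Alon--Roichman theorem to the sum complexes of abelian groups, and Meshulam \cite{M} then introduced a model for arbitrary groups. Let $k\ge1$ and let $Y_{G,k}$ be the join of the $k+1$ discrete sets $\{i\}\times G$, $1\le i\le k+1$. The \emph{balanced Cayley complex} $Y_{A,k}$ of $A\subset G$ is obtained from $Y_{G,k}$ by deleting the $k$-simplices $\{(1,y_1),\dots,(k+1,y_{k+1})\}$ with $y_1\cdots y_{k+1}\notin A$. Random subsets of a given size are always chosen uniformly.

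\begin{theorem}[{Meshulam \cite[Theorem 1.6]{M}}]\label{t:M}
If $n>10^6(k/\epsilon)^8$ and $A\subset G$ is a random set of size $m=\lceil 9k^2\epsilon^{-2}\log D(G)\rceil$, then $\mu_{k-1}(Y_{A,k})<(1-\epsilon)m$ has probability less than $6/n$.
\end{theorem}

The factor $k^2$ comes from Garland's method \cite{G}, which requires the one-dimensional links to have relative error $\epsilon/k$. Our main result shows that the complex expands well before its links are that accurate.

\begin{theorem}\label{t:main}
There are an absolute constant $C$ and a function $n_0(k)$ with the following property. Let $k\ge1$, $0<\epsilon<1$, and let $G$ be any group of order $n\ge n_0(k)$. If $A\subset G$ is a random set of size
\[
m\ge \frac{Ck\log(k+1)\log n}{\epsilon^2},
\]
then $\Pr[\mu_{k-1}(Y_{A,k})<(1-\epsilon)m]\le n^{-2}$.
\end{theorem}

No bound of smaller order holds for all groups.

\begin{theorem}\label{t:lower}
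Fix $k\ge1$ and $0<\epsilon<1$. Let $G=\mathbb F_2^r$, and let $A\subset G$ be a random set of size $1\le m\le \frac1{32}k\log(k+1)\epsilon^{-2}\log n$. Then $\Pr[\mu_{k-1}(Y_{A,k})<(1-\epsilon)m]\to1$ as $r\to\infty$.
\end{theorem}

The function $n_0(k)$ given by our proof grows much faster than the polynomial in Theorem \ref{t:M}. A different argument needs no assumption on $n$, and loses only a factor $k^{o(1)}$.

\begin{theorem}\label{t:all}
There is an absolute constant $C$ with the following property. Let $k\ge1$, $0<\epsilon<1$, $L=\log(k+2)$, and let $G$ be any group of order $n\ge2$. If $A\subset G$ is a random set of size
\[
m\ge e^{C\sqrt{L\log L}}\cdot\frac{k\log n}{\epsilon^2},
\]
then $\Pr[\mu_{k-1}(Y_{A,k})<(1-\epsilon)m]\le n^{-2}$.
\end{theorem}

\begin{remark}
For abelian $G$, Proposition \ref{p:var} below reduces the problem to the lower restricted isometry inequality of order $k+1$ for $m$ random rows of the character table. For fixed $\epsilon$, Haviv and Regev \cite{HR} proved restricted isometry with $O(k\log^2k\log n)$ rows, and Burstein, Iosevich and Krause \cite{BIK} recently obtained $O(k\log(2k)\log(2en/k))$. The abelian case of Theorem \ref{t:main} therefore follows from \cite{BIK}, except for the dependence on $\epsilon$. We use their entropic descent in Section \ref{s:main}. Likewise, Theorem \ref{t:lower} adapts the subspace argument of B\l asiok, Lopatto, Luh, Marcinek and Rao \cite{BLLMR}. The main work of this paper concerns non-abelian groups, where characters are replaced by non-commuting operators on a space of dimension $n^k$. For general groups we know of no earlier improvement of the factor $k^2$.
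\end{remark}

In Section \ref{s:lap} we express the spectral gap through commuting representations of $G$. Section \ref{s:large} eliminates the irreducible representations of large degree, and Section \ref{s:small} replaces the remaining ones by scalar functions. Theorems \ref{t:main}, \ref{t:all} and \ref{t:lower} are proved in Sections \ref{s:main}, \ref{s:all} and \ref{s:lower} respectively. Section \ref{s:con} describes what remains open.

\section{Laplacians and Commuting Representations}\label{s:lap}

We write $K=k+1$, and $\av F$ for the average of a function $F$ over $G$. The letter $C$ denotes absolute constants, which may change from line to line. Unless they are said to be fixed, $a_1,a_2,\dots$ are independent uniform elements of $G$. The $g_i$ are independent uniform signs.

A \emph{chain} of length $k$ is a finite dimensional unitary representation of $G^k$, that is, a tuple of mutually commuting unitary representations $\pi_1,\dots,\pi_k$ of $G$ on a space $H$. The \emph{regular chain} is the left regular representation on $\ell^2(G^k)$. For $0\le i\le j\le k$, the product $\pi_{ij}(a)=\pi_{i+1}(a)\cdots\pi_j(a)$ is a representation of $G$. Put $U_i=\pi_{0i}$, and for $v=(v_0,\dots,v_k)\in H^K$ define
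\[
F_v(a)=\Big\|\sum_{i=0}^kU_i(a)v_i\Big\|^2=\langle M(a)v,v\rangle .
\]
Here $M(a)$ has blocks $M(a)_{ij}=U_i(a)^*U_j(a)$, equal to $\pi_{ij}(a)$ if $i\le j$ and to $\pi_{ji}(a)^*$ otherwise. Note that $0\le M(a)\le K$. Let $\Mb=\av M$.

\begin{proposition}\label{p:var}
Let $W$ be the range of $\Mb$ for the regular chain. Then $\av F_v\ge\|v\|^2$ for $v\in W$, and
\[
\mu_{k-1}(Y_{A,k})=\min\Big\{\sum_{a\in A}F_v(a):v\in W,\ \|v\|=1\Big\}.
\]
\end{proposition}

\begin{proof}
Write a $k$-simplex as $(x_0,\dots,x_k)$ with $x_i=y_{k+1-i}$. It is determined by $a=x_k\cdots x_0$ and $p_l=x_k\cdots x_l$, $1\le l\le k$. Since $a^{-1}p_l=(x_{l-1}\cdots x_0)^{-1}$, the tuple
\[
(a^{-1}p_1,\dots,a^{-1}p_i,p_{i+1},\dots,p_k)
\]
depends only on the face omitting $x_i$, and identifies the set of such faces with $G^k$. For a complex $(k-1)$-cochain $\phi$, let $v_i\in\ell^2(G^k)$ be $(-1)^i$ times its restriction to these faces. The map $\phi\mapsto v$ is unitary, and on $Y_{A,k}$ we have $\|d_{k-1}\phi\|^2=\sum_{a\in A}F_v(a)$.

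In particular $n\Mb$ is the operator $d_{k-1}^*d_{k-1}$ of $Y_{G,k}$. As $\tilde H^{k-1}(Y_{G,k})=0$, its range is $\ker d_{k-2}^*$. By \cite[Proposition 3.2]{M}, its nonzero eigenvalues are $n,2n,\dots,Kn$. By \cite[Proposition 3.1]{M}, $\mu_{k-1}(Y_{A,k})$ is the minimum of $\|d_{k-1}\phi\|^2$ over unit vectors of $\ker d_{k-2}^*$.
\end{proof}

Let $\cF_k$ be the set of functions $F_v$, over all chains of length $k$ and all unit vectors $v$. A \emph{density matrix} is a positive semidefinite matrix of trace one.

\begin{claim}\label{c:class}
(i) $\cF_k$ consists of the functions $a\mapsto\tr(\omega M(a))$, where $M$ belongs to the regular chain and $\omega$ is a density matrix of order $Kn^k\le n^{2k}$. It is convex, contains $0$, and is contained in $\cF_{k+1}$.

(ii) If $F\in\cF_k$ and $1\le l\le k$, then $\frac lkF+1-\frac lk\in\cF_l$.
\end{claim}

\begin{proof}
(i) Every chain embeds in a direct sum of regular chains, which gives the description and convexity. Trivial representations with $\sum v_i=0$ give the zero function. A chain can be lengthened by a trivial representation and a zero vector.

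(ii) For $I=\{j_0<\dots<j_l\}$, the representations $\pi_{j_{r-1}j_r}$ form a chain, so $\|\sum_{i\in I}U_iv_i\|^2$ belongs to $(\sum_{i\in I}\|v_i\|^2)\cF_l$. Over all $I$, the average of this function is $\frac{l+1}{K}(1+\frac lk(F_v-1))$, and the average of the coefficient is $\frac{l+1}K$. Now use convexity.
\end{proof}

We use symmetrization and the contraction principle \cite{LT}, and two further standard facts. First, for $N$ vectors $y$ in the Euclidean unit ball,
\begin{equation}\label{e:max}
\E\max_y\langle g,y\rangle^2\le C\log(2N).
\end{equation}
Second, let $Z=\sup_f\sum_{i\le m}(\av f-f(a_i))$, where $f$ ranges over a set of real functions with $|f|\le b$ and $\av f^2\le\sigma^2$. Talagrand's inequality \cite{Bo} gives
\begin{equation}\label{e:tal}
\Pr\big[Z>2\E Z+C(\sigma\sqrt{mx}+bx)\big]\le e^{-x}\qquad(x>0).
\end{equation}
Both upper bounds will follow from an estimate in expectation for small samples. Put
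\[
m_*=\lceil K^7\log n\rceil,\qquad
Z_m=\sup\Big\{\sum_{i=1}^m\big(\av F-F(a_i)\big):F\in\cF_k,\ \av F\le1\Big\},
\]
and note that $0\le Z_m\le m$.

\begin{proposition}\label{p:red}
Suppose that $\kappa\ge k\log n$ and $\E Z_m\le\sqrt{\kappa m}$ for all $m\le m_*$. Then for $0<\epsilon<1$ and a random set $A$ of any size $m\ge C\kappa/\epsilon^2$, we have $\Pr[\mu_{k-1}(Y_{A,k})<(1-\epsilon)m]\le n^{-2}$.
\end{proposition}

\begin{proof}
Since $0\le M(a)\le n\Mb$, the operator $M(a)$ preserves $W$. On $W$ define
\[
\Xi(a)=I-\Mb^{-1/2}M(a)\Mb^{-1/2}.
\]
Then $\av\Xi=0$ and $\|\Xi(a)\|\le K$. Let $\lambda(X)=\max\{0,\lambda_{\max}(X)\}$. Proposition \ref{p:var} gives $\mu_{k-1}(Y_{A,k})\ge m-\lambda(\sum_{a\in A}\Xi(a))$. The variable $Z'_m=\lambda(\sum_{i\le m}\Xi(a_i))$ is the supremum defining $Z_m$, restricted to the functions $F_v$ with $v\in W$ and $\av F_v\le1$. These lie in $\cF_k$ because $\|v\|\le1$. Thus $Z'_m\le Z_m$.

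To pass beyond $m_*$ we use Lindeberg's method. Let $\beta=\sqrt{k\log n}$ and $\varphi(X)=\beta^{-1}\log(1+\tr e^{\beta X})$, so that $\lambda\le\varphi\le\lambda+3\beta$. For Hermitian $X,X'$, Duhamel's formula and H\"older's inequality bound the $j$-th derivative of $t\mapsto\tr e^{\beta(X+tX')}$ by $(\beta\|X'\|)^j$ times the function itself. Hence the third derivative of $\varphi$ in direction $X'$ has absolute value at most $6\beta^2\|X'\|^3$.

Let $e_m=\E\varphi(m^{-1/2}\sum_{i\le m}\Xi(a_i))$. Replace the summands $\Xi(a_i)$ one at a time by independent copies of $(\Xi(a_1)+\Xi(a_2))/\sqrt2$, which has the same first two moments. Taylor's formula gives $|e_{2m}-e_m|\le C\beta^2K^3m^{-1/2}$. Therefore $e_{2^jm_*}\le\sqrt\kappa+C\beta$ for all $j\ge0$. By Jensen's inequality $\E Z'_m$ is nondecreasing, so $\E Z'_m\le C\sqrt{\kappa m}$ for all $m$.

Let $q=2\log n\geq 1$. Integrating \eqref{e:tal} with $b=\sigma^2=K$ yields
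\[
\|Z'_m\|_{L^q}\le C\big(\sqrt{\kappa m}+\sqrt{Kmq}+Kq\big)\le\epsilon m/e.
\]
Sampling without replacement does not increase the expectation of a convex function of the sum (\cite[Theorem 4]{H}; see \cite{GN} for matrices). Apply this to $\lambda^q$ and use Markov's inequality.
\end{proof}

\section{Representations of Large Degree}\label{s:large}

Matrix Bernstein bounds $\|\sum_i\rho(a_i)\|$ by about $\sqrt{m\log n}$. We need a smaller bound when $d_\rho$ is large. The proof uses creation and annihilation operators. See \cite{BKNPW} for this approach to matrix concentration, including a bound for Gaussian Cayley matrices in terms of the least degree of a nontrivial representation.

\begin{proposition}\label{p:large}
Let $d\ge2$. With probability at least $1-1/n$, every irreducible $\rho$ with $d_\rho\ge d$ satisfies
\[
\Big\|\sum_{i=1}^m\rho(a_i)\Big\|\le C\Big(\sqrt m+\sqrt{\frac{m\log n}{d}}+\log n\Big).
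\]
\end{proposition}

\begin{proof}
View $X=\sum_i\rho(a_i)$ as a multiplication operator on $L^2(G^m;\mathbb C^{d_\rho})$, with the uniform probability measure. Let $E_i$ average over $a_i$, and let $Q_i=I-E_i$. Put $p=\lceil\log n\rceil$, and let $\mathcal P$ be the span of the functions depending on at most $p$ variables. Unit vectors $\psi,\psi'\in\mathcal P$ satisfy $\sum_i\|Q_i\psi\|^2\le p$ and $\sum_i\|Q_i\psi'\|^2\le p$. Since $E_i\rho(a_i)E_i=0$,
\begin{equation}\label{e:three}
\langle X\psi,\psi'\rangle=\Big\langle\sum_i\rho(a_i)E_i\psi,\psi'\Big\rangle
+\Big\langle\psi,\sum_i\rho(a_i)^*E_i\psi'\Big\rangle
+\sum_i\langle\rho(a_i)Q_i\psi,Q_i\psi'\rangle .
\end{equation}
The last term has absolute value at most $p$. The functions $\sqrt{d_\rho}\,\rho_{\alpha\beta}$ are orthonormal. Hence, for $u,u':G\to\mathbb C^{d_\rho}$, the Cauchy--Schwarz and Bessel inequalities give
\[
\big|\E_{a,b}\langle\rho(a)u(b),\rho(b)u'(a)\rangle\big|
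=\Big|\sum_{\alpha,\beta,\gamma}\big(\av\rho_{\alpha\beta}\overline{u'_\gamma}\big)\big(\av u_\beta\overline{\rho_{\alpha\gamma}}\big)\Big|
\le\frac{\|u\|\|u'\|}{d_\rho}.
\]
For $i\ne j$ we apply this in the variables $a_i,a_j$, and obtain
\[
|\langle\rho(a_i)E_i\psi,\rho(a_j)E_j\psi\rangle|
=|\langle\rho(a_i)E_iQ_j\psi,\rho(a_j)E_jQ_i\psi\rangle|
\le\|Q_i\psi\|\|Q_j\psi\|/d.
\]
Thus $\|\sum_i\rho(a_i)E_i\psi\|^2\le m+mp/d$. The same argument applies to $\rho(a)^*$. By \eqref{e:three}, the compression of $X$ to $\mathcal P$ has norm at most $\theta=2\sqrt{m+mp/d}+p$.

Applying $X$ and $X^*$ alternately, $p$ times in all, to a constant function never leaves $\mathcal P$. So the random matrix $X$ satisfies $\E\tr(X^*X)^p\le d_\rho\theta^{2p}$, and $\Pr[\|X\|>e\theta]\le d_\rho n^{-2}$. Finally, $\sum_\rho d_\rho\le n$.
\end{proof}

A chain can have large factors while some of its products $\pi_{ij}$ have small constituents. The next result handles this by splitting $v$ into pieces, each supported on a set of indices between which all degrees are bounded. Put $S_0=16K^{11}$ and $\Delta=K^{2S_0}$. Call $F_v\in\cF_k$ \emph{elementary} if its chain is an irreducible representation $\rho_1\otimes\dots\otimes\rho_k$ of $G^k$ with all $d_{\rho_i}\le\Delta$.

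\begin{proposition}\label{p:cluster}
Fix $a_1,\dots,a_m\in G$ and $K^{-4}\le\delta\le1$. Suppose that
\begin{itemize}
\item[(a)] $\|\sum_r\rho(a_r)\|\le\delta m/k$ for every irreducible $\rho$ with $d_\rho>K$;
\item[(b)] $\sum_rF(a_r)\ge(1-\delta)m\av F-\delta m$ for every elementary $F$.
\end{itemize}
Then $\sum_rF(a_r)\ge(1-\delta)m\av F-4\delta m$ for every $F\in\cF_k$.
\end{proposition}

\begin{proof}
Fix a chain and a unit vector $v$. Let $D_{ij}=D_{ji}$ be the operator that multiplies the $\rho$-isotypic component of $\pi_{ij}$ by $d_\rho$. In particular $D_{ii}=I$. The operator $D_{ij}$ is a linear combination of the $\pi_{ij}(a)$. It commutes with $\pi_{i'j'}(a)$, and hence with $D_{i'j'}$, whenever the interval $(i,j]$ is contained in $(i',j']$ or disjoint from it. Consequently, for fixed $i$, the operators $D_{i0},\dots,D_{ik}$ commute. Moreover
\begin{equation}\label{e:tri}
D_{ij},D_{il},D_{jl}\text{ commute, and }D_{il}\le D_{ij}D_{jl},\qquad\text{for all }i,j,l.
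\end{equation}
Indeed, one of the three representations is the commuting product of the other two. If irreducible representations satisfy $\gamma\subset\alpha\otimes\beta$, then also $\alpha\subset\gamma\otimes\bar\beta$ and $\beta\subset\gamma\otimes\bar\alpha$. So each degree is at most the product of the other two.

For $0\le l\le k$ let $\mathbf D_l=\bigoplus_iD_{il}$. These are commuting operators on $H^K$. Let $H_x$ be their joint eigenspace with eigenvalues $x=(x_0,\dots,x_k)$. Let $M^t(a)$ have blocks $M(a)_{ij}[D_{ij}\le t]$, where brackets denote a spectral projection. We claim that
\begin{equation}\label{e:prop}
M^t(a)H_x\subset\bigoplus\{H_y:t^{-1}\le y_l/x_l\le t\text{ for all }l\}.
\end{equation}
Fix $i,j,l$. The block $M^t(a)_{ij}$ is supported on the range of $[D_{ij}\le t]$, and there $t^{-1}\le D_{il}D_{jl}^{-1}\le t$ by \eqref{e:tri}. It commutes with at least one of $D_{il},D_{jl}$, by the interval criterion above. It therefore maps the $x_l$-eigenspace of $D_{jl}$ into the range of $[x_l/t\le D_{il}\le tx_l]$. This proves \eqref{e:prop}. As $\Mb=\av M^1$, it follows that $\Mb$ preserves every $H_x$.

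Write $X=\sum_r(M(a_r)-\Mb)=X'+X''$, where $X'=\sum_r(M^K(a_r)-\Mb)$. Both parts have zero diagonal blocks. The other blocks of $X'$ have norm at most $m$, so $\|X'\|\le km$. By (a), $\|X''\|\le\delta m$.

For $0\le s<S_0$, let $P_s$ project onto the sum of the $H_x$ with some $x_l\in(K^s,K^{s+1}]$. As $\sum_sP_s\le K$, we may fix $s$ with $\|P_sv\|^2\le K/S_0$. For $J\subset\{0,\dots,k\}$, let $\Pi_J$ project onto the sum of the $H_x$ with $\{l:x_l\le K^s\}=J$. The operator $R=X'-\sum_J\Pi_JX'\Pi_J$ has norm at most $2km$, and $(I-P_s)R(I-P_s)=0$ by \eqref{e:prop}. Hence $|\langle Rv,v\rangle|\le4km\sqrt{K/S_0}\le\delta m$. Together with the bound on $X''$, this gives
\begin{equation}\label{e:pinch}
\langle(X+\delta m\Mb)v,v\rangle\ge\sum_J\langle(X+\delta m\Mb)\Pi_Jv,\Pi_Jv\rangle-3\delta m.
\end{equation}

Let $u=\Pi_Jv\neq0$, with $J=\{j_0<\dots<j_q\}$. Since $D_{ii}=I$, we have $u_i=0$ for $i\notin J$. By \eqref{e:tri}, every $u_i$ lies in the subspace where $D_{j_{r-1}j_r}\le K^{2s}$ for all $1\le r\le q$. This subspace is invariant under the chain $(\pi_{j_{r-1}j_r})_r$. Decompose it into irreducible representations of $G^q$, and lengthen these chains trivially. This writes $F_u$ as $\|u\|^2$ times a convex combination of elementary functions. By (b), the term of $J$ in \eqref{e:pinch} is at least $-\delta m\|u\|^2$. The left side of \eqref{e:pinch} is $\sum_rF_v(a_r)-(1-\delta)m\av F_v$, so the proof is complete.
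\end{proof}

\section{Representations of Bounded Degree}\label{s:small}

We use two classical theorems \cite[Theorems 14.12 and 12.23]{I}. By Jordan's theorem, a finite complex linear group of degree at most $\Delta$ has an abelian normal subgroup of index at most some integer $J=J(\Delta)\ge2$. By the Isaacs--Passman theorem, a finite group whose irreducible degrees are at most $b$ has an abelian subgroup of index at most $(b!)^2$.

Jordan's theorem makes an elementary chain abelian on a subgroup of bounded index. Choosing a subgroup separately for each chain could produce $n^k$ subgroups, which is too many for our union bound. We show that $n$ subgroups suffice.

\begin{proposition}\label{p:few}
For each $k$ there is $B$ such that every sufficiently large $G$ has a family $\mathcal N$ of at most $n$ normal subgroups of index at most $B$ with the following property. For any irreducible $\rho_1,\dots,\rho_k$ of degrees at most $\Delta$, there is $N\in\mathcal N$ such that all $\rho_i(N)$ are abelian.
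\end{proposition}

\begin{proof}
Say that a subgroup $N$ \emph{covers} $\rho$ if $\rho(N)$ is abelian. A group with $r$ generators has at most $(u!)^r$ subgroups of index at most $u$, because each is the stabilizer of $1$ in an action on $\{1,\dots,u\}$. Put
\[
b=J^{4k},\qquad u=(b!)^2,\qquad s=\lceil4k\log_2(u!)\rceil,\qquad B_0=J^s.
\]
We first show that there is a family of $O_k(n^{s/(2k)})$ subgroups of index at most $uB_0$ such that any $s$ irreducible representations of degrees at most $\Delta$ are covered by one of its members.

Given $s$ such representations, Jordan's theorem provides a normal subgroup $P$ of index at most $B_0$ that covers them all. Its commutator subgroup $P'$ lies in their kernels. Start with $L_0=G$. If $L_j/P'$ has an irreducible representation $\tau$ of degree greater than $b$, view $\tau$ as a representation of $L_j$ and set $L_{j+1}=P\ker\tau$. Since $\tau(P)$ is abelian,
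\[
b<d_\tau\le[\tau(L_j):\tau(P)]=[L_j:L_{j+1}]\le B_0.
\]
All $L_j$ contain $P$, so the process stops at some $L_e$ with $e\le\log B_0/\log b=s/(4k)$. Then $L_e/P'$ has an abelian subgroup $N/P'$ of index at most $u$, and $N$ covers the given representations.

We count the possible outcomes as $P$ varies. Given $L_j$, there are at most $n$ choices of $\tau$. For any $\tau$ that occurs, $\tau(L_j)$ has a diagonalizable subgroup of index at most $B_0$ and degree at most $B_0$. So $\tau(L_j)$ is generated by $2B_0$ elements. As $L_{j+1}$ is the preimage of a subgroup of $\tau(L_j)$ of index at most $B_0$, it has $O_k(1)$ possibilities given $\tau$. There are thus $O_k(n^{s/(4k)})$ possibilities for $L_e$. Each is generated by at most $\log_2n$ elements, and so allows at most $(u!)^{\log_2n}\le n^{s/(4k)}$ choices of $N$. This gives the required family. Replace its members by their normal cores, which have index at most $(uB_0)!$.

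Let $\mathcal R$ be any set of irreducible representations of degrees at most $\Delta$, and let $\mathcal R_N$ be its subset covered by $N$. The sets $\mathcal R_N^s$ cover $\mathcal R^s$. Hence some $N$ has $|\mathcal R_N|\ge c_kn^{-1/(2k)}|\mathcal R|$, where $c_k>0$. By greedy selection, $O_k(n^{1/(2k)}\log n)$ members suffice to cover each irreducible representation of degree at most $\Delta$. For large $n$ this number is at most $n^{1/k}$. Take for $\mathcal N$ their $k$-fold intersections.
\end{proof}

For a set $\cD$ of real functions on $G$, let $\Sigma(\cD)$ be the set of sums $\zeta_0+\dots+\zeta_k$ with $\zeta_j\in\cD$ and $\sum_j\zeta_j(a)^2\le1$ for every $a\in G$.

\begin{proposition}\label{p:scalar}
If $n$ is sufficiently large in terms of $k$, there are at most $n$ sets $\cD$, each consisting of at most $n^2$ real functions, with the following property. Every elementary $F$ is within uniform distance $K^{-4}$ of the convex hull of $\{f_1^2+f_2^2:f_1,f_2\in\Sigma(\cD)\}$ for one of these sets.
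\end{proposition}

\begin{proof}
Let $F=F_v$ belong to the irreducible chain $\pi=\rho_1\otimes\dots\otimes\rho_k$ on $H$, and choose $N\in\mathcal N$ by Proposition \ref{p:few}. The abelian group $\pi(N^k)$ has a common eigenvector $w_0$, which we scale so that $\|w_0\|^2=\dim H$. Let $w=\pi(h)w_0$, with $h$ uniform in $G^k$. Since $N$ is normal, $w$ is again a common eigenvector. Its distribution is invariant under every $U_i(a)$, and Schur's lemma gives $\E|\langle y,w\rangle|^2=\|y\|^2$ for all $y\in H$.

For $z\in\mathbb C^K$ we have $|\sum_jz_j|^2=\sum_i|z_i|^2\,\big|\sum_jz_j/\|z\|\big|^2$, with the convention $0/0=0$. Apply this to $z_j=\langle U_j(a)v_j,w\rangle$, take expectations, and replace $w$ by $U_i(a)w$ in the $i$-th term. We get
\begin{equation}\label{e:mix}
F(a)=\sum_{i=0}^k\E\Big[|\langle v_i,w\rangle|^2\Big|\sum_{j=0}^k\zeta_j^{i,w}(a)\Big|^2\Big],\qquad
\zeta_j^{i,w}(a)=\frac{\langle M(a)_{ij}v_j,w\rangle}{\big(\sum_l|\langle M(a)_{il}v_l,w\rangle|^2\big)^{1/2}}.
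\end{equation}
The weights $|\langle v_i,w\rangle|^2$ do not depend on $a$, and their total mass is $\|v\|^2=1$.

Call $\zeta:G\to\mathbb C$ \emph{equivariant} if, for some linear character $\chi$ of $N$, one of the identities $\zeta(xa)=\chi(x)\zeta(a)$ and $\zeta(ax)=\chi(x)\zeta(a)$ holds for all $x\in N$ and $a\in G$. The numerator in \eqref{e:mix} is equivariant, in the first sense if $j\ge i$ and in the second if $j<i$. The denominator is therefore constant on cosets of $N$. So $\zeta_j^{i,w}$ is equivariant, and $\sum_j|\zeta_j^{i,w}|^2\le1$.

At fixed coset representatives, round the real and imaginary parts of $\zeta_j^{i,w}$ toward zero to multiples of $K^{-7}$, and extend equivariantly. This preserves the last inequality. It changes $|\sum_j\zeta_j^{i,w}|^2$ by at most $2\sqrt K\cdot\sqrt2K^{-6}\le K^{-4}$. For given $N$ there are at most $2n(3K^7)^{2B}$ possible rounded functions. Let $\cD$ consist of their real and imaginary parts. Then $|\cD|\le n^2$ for large $n$.
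\end{proof}

\section{The Spectral Gap for Large Groups}\label{s:main}

It remains to sample the scalar functions in $\Sigma(\cD)$. Following \cite{BIK}, we approximate a function at decreasing scales and charge the corrections at all scales to one relative entropy. Our functions satisfy only a bound on $\sum_j\zeta_j^2$, so we truncate them and use the second order update of \cite{CMS}. The approximations serve only to locate level sets. This avoids any loss in the accuracy parameter.

\begin{proposition}\label{p:sample}
Let $|\cD|\le n^2$ and $0<\eta\le1$. With probability at least $1-n^{-2}$, every $f\in\Sigma(\cD)$ satisfies
\[
m\av f^2-\sum_{i=1}^mf(a_i)^2\le C\eta m\big(\av f^2+1\big)+C\eta^{-1}K\log K\log n.
\]
\end{proposition}

\begin{proof}
Let $S$ be the least integer with $4^S\ge K$. Then $S+1\le K$ and $4^S<4K$.

\medskip\noindent\emph{Step 1: Approximation.} Fix $f=\sum_j\zeta_j\in\Sigma(\cD)$. Start with the uniform distribution $p$ on $\cD$, and run stages $s=S,S-1,\dots,0$, passing $p$ from each stage to the next. In stage $s$ put $t=2^s$, let $[x]$ be the point of $[-1/t,1/t]$ nearest to $x$, and let
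\[
h=K\sum_{\zeta\in\cD}p(\zeta)[\zeta].
\]
If $\{a:|f(a)-h(a)|>t\}$ has at most $n/K^3$ elements, set $h_s=h$ and end the stage. Otherwise choose $a$ uniformly from this set, and let $\sigma$ be the sign of $f(a)-h(a)$. Multiply $p(\zeta)$ by $1+\frac t2\sigma[\zeta(a)]$, normalize $p$, recompute $h$, and repeat.

Let $\nu$ be the empirical distribution of $\zeta_0,\dots,\zeta_k$. At an update put $z(\zeta)=\sigma[\zeta(a)]$. Since $|x-[x]|\le tx^2/4$, we have
\[
\E_\nu z-\E_pz\ge\frac{3t}{4K},\qquad \E_\nu z^2\le\frac1K.
\]
For $|x|\le1/2$ we have $x-x^2\le\log(1+x)\le x$. Hence the relative entropy $\KL(\nu\|p)$ decreases by
\[
\E_\nu\log(1+tz/2)-\log(1+t\E_pz/2)\ge\frac{3t^2}{8K}-\frac{t^2}{4K}=\frac{t^2}{8K}.
\]
It is nonnegative and starts at no more than $2\log n$. So the procedure ends, and the numbers $T_s$ of updates in the stages satisfy
\begin{equation}\label{e:budget}
\sum_s4^sT_s\le16K\log n.
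\end{equation}

Define disjoint sets $B_S,\dots,B_0$ by $B_s=\{|h_s|>2^{s+1}\}\setminus\bigcup_{r>s}B_r$. Outside an exceptional set of at most $n/K^2$ elements, $|f-h_s|\le2^s$ for all $s$. At a nonexceptional point we have $2^s\le|f|\le6\cdot2^s$ if the point is in $B_s$, and $|f|\le3$ if it is in no $B_s$. For $s=S$ this uses $f^2\le K$. It follows that
\begin{equation}\label{e:mass}
\sum_s4^s|B_s|/n\le\av f^2+2.
\end{equation}
Put $\Phi_{s,B}(f)=1_B\min\{f^2,36\cdot4^s\}$. The remainder $f^2-\sum_s\Phi_{s,B_s}(f)$ lies in $[0,K]$, and is at most $9$ at nonexceptional points. Let $\E_f$ denote expectation over the choices of the procedure. Then
\begin{equation}\label{e:dec}
f^2=R_f+\E_f\sum_s\Phi_{s,B_s}(f),\qquad R_f\ge0,\qquad\av R_f^2\le82.
\end{equation}

\noindent\emph{Step 2: The remainder.} Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$,
\[
\E\exp\Big(\eta\sum_i\big(\av R_f-R_f(a_i)\big)\Big)\le e^{41\eta^2m}.
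\]
There are at most $n^{2K}$ functions $f$. So with probability at least $1-n^{-3}$, all of them satisfy
\begin{equation}\label{e:rem}
\sum_i\big(\av R_f-R_f(a_i)\big)\le41\eta m+\eta^{-1}(2K+3)\log n.
\end{equation}

\noindent\emph{Step 3: A fixed level set.} For fixed $s$ and $B\subset G$, let
\[
Z(s,B)=\sup_{f\in\Sigma(\cD)}\sum_i\big(\av\Phi_{s,B}(f)-\Phi_{s,B}(f)(a_i)\big).
\]
Let $I=\{i:a_i\in B\}$, and let $Q$ be the maximum of $|\sum_{i\in I}g_i\zeta(a_i)|/(\sum_{i\in I}\zeta(a_i)^2)^{1/2}$ over $\zeta\in\cD$. By Cauchy--Schwarz, $\sum_{i\in I}g_if(a_i)\le Q\sqrt{K|I|}$ for all $f\in\Sigma(\cD)$. The map $x\mapsto\min\{x^2,36\cdot4^s\}$ is $12\cdot2^s$-Lipschitz. Symmetrization, contraction and \eqref{e:max} therefore give
\[
\E Z(s,B)\le C2^s\sqrt{K\log n\cdot m|B|/n}.
\]
Apply \eqref{e:tal} with $b=36\cdot4^s$ and $\sigma^2=b^2|B|/n$, and then the arithmetic-geometric mean inequality. We obtain
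\begin{equation}\label{e:level}
Z(s,B)\le C\Big(\eta m4^s\frac{|B|}n+\frac{K\log n}\eta+\frac{4^s}\eta\,\xi(s,B)\Big),
\end{equation}
where $\xi(s,B)\ge0$ is a function of the sample with $\Pr[\xi(s,B)>x]\le e^{-2x}$. In particular $\E e^{\xi(s,B)}\le2$.

\medskip\noindent\emph{Step 4: All level sets.} Record a run of the procedure as a word, writing $(a,\sigma)$ for an update and $*$ for the end of a stage. The prefix up to the end of stage $s$ determines $B_s$, by a rule that does not involve $f$. Let $P_{f,s}$ be the distribution of this prefix. Let $P_s$ be its distribution when the letters are instead independent, with probability $1/2$ for $*$ and $1/(4n)$ for each $(a,\sigma)$. On the support of $P_{f,s}$,
\[
P_{f,s}/P_s\le2^{S+1-s}(4K^3)^{T_s+\dots+T_S}.
\]
By \eqref{e:budget} and summation of geometric series,
\[
\sum_s4^s\KL(P_{f,s}\|P_s)\le CK\log K\log n.
\]
By Markov's inequality, with probability at least $1-\frac12n^{-2}$ the sample satisfies $\E_{P_s}e^{\xi(s,B_s)}\le4Kn^2$ for all $s$. This event does not involve $f$. On it, the inequality $\E_{P'}\xi\le\KL(P'\|P)+\log\E_Pe^\xi$ gives, for every $f$,
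\[
\E_f\sum_s4^s\xi(s,B_s)\le CK\log K\log n.
\]
Use this and \eqref{e:mass} to bound $\E_f\sum_sZ(s,B_s)$ by \eqref{e:level}. The result then follows from \eqref{e:dec} and \eqref{e:rem}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $n$ be large in terms of $k$, with $\log n\ge k$ in particular. Put $\kappa_0=k\log K\log n$. For $m\le m_*$ let $\eta=\sqrt{\kappa_0/m}$, so that $2\eta\ge K^{-4}$. Let $\delta=C_1\eta$, where $C_1\ge2$ is a sufficiently large absolute constant. We show that $\E Z_m\le6\delta m$. Since $Z_m\le m$, we may assume $\delta\le1$, and hence $m\ge\kappa_0$.

By Proposition \ref{p:large} with $d=K$, condition (a) of Proposition \ref{p:cluster} holds with probability at least $1-1/n$, because
\[
k\big(\sqrt m+\sqrt{m\log n/K}+\log n\big)\le C\sqrt{\kappa_0m}=C\eta m.
\]
Apply Proposition \ref{p:sample} to each of the at most $n$ sets of Proposition \ref{p:scalar}. The inequality in (b) is preserved by convex combinations, and the approximation error costs at most $2K^{-4}m\le4\eta m$. So (b) also holds with probability at least $1-1/n$. When both conditions hold, $Z_m\le5\delta m$. Therefore
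\[
\E Z_m\le5\delta m+2m/n\le6\delta m=6C_1\sqrt{\kappa_0m}.
\]
Now apply Proposition \ref{p:red} with $\kappa=36C_1^2\kappa_0$.
\end{proof}

\section{The Spectral Gap for Groups of Any Order}\label{s:all}

We prove Theorem \ref{t:all} by induction on the length of the chain. Claim \ref{c:class}(ii) controls the large oscillations of $\cF_k$ through shorter chains. The following inequality then controls the small ones. Operations and inequalities between vectors are coordinatewise.

\begin{proposition}\label{p:rad}
Let $M_1,\dots,M_m$ be positive semidefinite matrices of order $N$, and let $\cF$ be the set of vectors $(\tr\omega M_i)_{i\le m}$ with $\omega$ a density matrix. Suppose that finitely many maps $\Phi_s:\cF\to\mathbb R^m$ and numbers $T,T_s\ge0$ satisfy
\begin{equation}\label{e:hyp}
|\Phi_s(F)|\le T_s\sqrt F,\qquad\Big|F-\sum_s\Phi_s(F)\Big|\le T\sqrt F\qquad(F\in\cF),
\end{equation}
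and that $\Phi_s$ takes at most $e^{h_s}$ values, where $h_s\ge1$. Put $\Gamma=\sum_sT_s\sqrt{h_s}$. Then for every $w\in\mathbb R^m$ and every map $g\mapsto F_g$ from $\{\pm1\}^m$ to $\cF$,
\[
\E\sum_iw_ig_iF_g(i)\le C\big(T\sqrt{\log N}+\Gamma\big)\sqrt\Lambda,\qquad\text{where }\Lambda=\E\sum_iw_i^2F_g(i).
\]
\end{proposition}

We need two claims. We will also use the inequality
\begin{equation}\label{e:hel}
\|\sqrt\omega-\sqrt{\omega'}\|_2^2\le\tr\omega(\log\omega-\log\omega')
\end{equation}
for density matrices, where $\|\cdot\|_2$ is the Frobenius norm. It follows from $(\sqrt x-\sqrt y)^2\le x\log(x/y)-x+y$ by expanding in the two eigenbases. Diagonal matrices give the same inequality for probability distributions.

\begin{claim}\label{c:mart}
Let $F_0,\dots,F_r$ be an $\cF$-valued martingale on a finite probability space. There are random variables $\xi_j\ge0$ with $\sum_j\E\xi_j^2\le\Gamma^2$ and $\|\sqrt{F_j}-\sqrt{F_{j-1}}\|_\infty\le T+\xi_j$.
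\end{claim}

\begin{proof}
Let $\E_j$ be conditional expectation at time $j$, and let $P_{s,j}$ be the conditional distribution of $\Phi_s(F_r)$. Put $\delta_{s,j}=\|\sqrt{P_{s,j}}-\sqrt{P_{s,j-1}}\|_2$. By \eqref{e:hel}, $\E\delta_{s,j}^2$ is at most the expected decrease of entropy from $P_{s,j-1}$ to $P_{s,j}$. Thus $\sum_j\E\delta_{s,j}^2\le h_s$. Cauchy--Schwarz and \eqref{e:hyp} give
\[
|(\E_j-\E_{j-1})\Phi_s(F_r)|\le\delta_{s,j}T_s\big(\sqrt{F_j}+\sqrt{F_{j-1}}\big),\qquad
\Big|F_j-\sum_s\E_j\Phi_s(F_r)\Big|\le T\sqrt{F_j}.
\]
Hence $|F_j-F_{j-1}|\le(T+\xi_j)(\sqrt{F_j}+\sqrt{F_{j-1}})$ with $\xi_j=\sum_sT_s\delta_{s,j}$. Minkowski's inequality gives $\sum_j\E\xi_j^2\le\Gamma^2$.
\end{proof}

For $R\subset[m]$, let $\mathcal H_R$ be the space of $N\times N$ matrix valued functions on $\{\pm1\}^R$, with $\|\Psi\|^2=\E_g\|\Psi(g)\|_2^2$. The $M_i$ act on it by left multiplication. A unit vector $\Psi$ defines $F_\Psi=(\langle M_i\Psi,\Psi\rangle)_{i\le m}\in\cF$. For $i\in R$ write $\Psi=\alpha+g_i\beta$ with $\alpha,\beta\in\mathcal H_{R\setminus i}$, and put
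\[
q_i(\Psi)=\|\beta\|^2,\qquad b_i(\Psi)=\langle g_i\Psi,\Psi\rangle,\qquad u_i(\Psi)=\langle g_iM_i\Psi,\Psi\rangle.
\]
Note that $|b_i|\le2\sqrt{q_i}$. With $q=q_i(\Psi)$, define
\[
\gamma_\pm=(\beta\pm\sqrt q\,\alpha)/\sqrt2,\qquad\gamma_0=\sqrt{1-q}\,\alpha.
\]
To \emph{measure} $i$ means to choose $z\in\{0,+,-\}$ with probability $\|\gamma_z\|^2$ and to replace $\Psi$ by $\Psi'=\gamma_z/\|\gamma_z\|\in\mathcal H_{R\setminus i}$. We have $\Pr[z\ne0]\le2q$. Every operator $B$ on $\mathcal H_{R\setminus i}$ satisfies
\begin{equation}\label{e:keep}
\E\langle B\Psi',\Psi'\rangle=\langle B\alpha,\alpha\rangle+\langle B\beta,\beta\rangle=\langle B\Psi,\Psi\rangle .
\end{equation}
So measuring $i$ preserves the expectations of $F_\Psi$, and of $q_l$ and $u_l$ for $l\in R\setminus i$.

\begin{claim}\label{c:one}
Let $x=F_\Psi(i)$ and $\eta^2=\E\big[1_{z\ne0}(\sqrt{F_{\Psi'}(i)}-\sqrt x)^2\big]$. Then $|u_i(\Psi)-b_i(\Psi)x|\le8\sqrt x\,\eta$.
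\end{claim}

\begin{proof}
Put $B=M_i-x$ and $c=u_i-b_ix=2\operatorname{Re}\langle B\alpha,\beta\rangle$. We may assume $q>0$. Since $|y-x|\le2\sqrt x|\sqrt y-\sqrt x|+(\sqrt y-\sqrt x)^2$,
\[
\sqrt q\,|c|=|\langle B\gamma_+,\gamma_+\rangle-\langle B\gamma_-,\gamma_-\rangle|
\le\E\big[1_{z\ne0}|F_{\Psi'}(i)-x|\big]\le2\sqrt{2qx}\,\eta+\eta^2.
\]
This suffices if $\eta\le\sqrt{qx}$. Otherwise
\[
\langle M_i\beta,\beta\rangle\le\E\big[1_{z\ne0}F_{\Psi'}(i)\big]\le(\sqrt{2qx}+\eta)^2\le9\eta^2.
\]
Since $\langle M_i\alpha,\alpha\rangle\le x$, we get $|c|\le6\sqrt x\,\eta+2x\sqrt q\le8\sqrt x\,\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:rad}]
Let $V$ denote the left side, and let the density matrix $\omega(g)$ represent $F_g$. We begin with an entropy argument of the kind used for quantum random access codes \cite{N}. For $J\subset[m]$ let $\omega_J=\E[\omega\mid g_i,\ i\in J]$. Let $s_r\in[0,\log N]$ be the average of $-\tr\omega_J\log\omega_J$ over $g$ and over sets $J$ of size $r$. There is $m/2<r\le m$ with $s_{r-1}-s_r\le2\log N/m$. For $|J|=r$ put
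\[
\Psi_0=\sqrt{\omega_J}\in\mathcal H_J,\qquad p_J=\sum_{i\in J}q_i(\Psi_0),\qquad V_J=\sum_{i\in J}w_iu_i(\Psi_0).
\]
We have $q_i(\Psi_0)\le\E\|\sqrt{\omega_J}-\sqrt{\omega_{J\setminus i}}\|_2^2$. By \eqref{e:hel}, it follows that $\E_Jp_J\le r(s_{r-1}-s_r)\le2\log N$. Also $\E_JV_J=rV/m$ and $F_{\Psi_0}=\E F_g$. So it suffices to prove, for each $J$, that
\begin{equation}\label{e:VJ}
V_J\le C(T\sqrt{p_J}+\Gamma)\sqrt\Lambda.
\end{equation}

Measure $r'=\lceil r/2\rceil$ coordinates $i_1,\dots,i_{r'}$ of $J$, each chosen uniformly among those remaining. Let $\Psi_j$ be the resulting vectors. By \eqref{e:keep}, $F_j=F_{\Psi_j}$ is a martingale, and
\[
\E\,w_{i_j}u_{i_j}(\Psi_{j-1})=\frac{V_J}r,\qquad
\E\,q_{i_j}(\Psi_{j-1})=\frac{p_J}r,\qquad
\E\,w_{i_j}^2F_{j-1}(i_j)\le\frac\Lambda r.
\]
Let $\eta_j$ be the quantity in Claim \ref{c:one} at step $j$. The expected number of steps with $z\ne0$ is at most $2p_J$, so Claim \ref{c:mart} gives $(\sum_j\E\eta_j^2)^{1/2}\le T\sqrt{2p_J}+\Gamma$. By Claim \ref{c:one} and Cauchy--Schwarz,
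\begin{equation}\label{e:sum}
\frac{r'}rV_J\le8(T\sqrt{2p_J}+\Gamma)\sqrt\Lambda+\sum_{j=1}^{r'}\frac1{r-j+1}\,\E\sum_{i\in R_j}w_ib_i(\Psi_{j-1})F_{j-1}(i),
\end{equation}
where $R_j=J\setminus\{i_1,\dots,i_{j-1}\}$.

Fix $j$, and decompose $F_{j-1}$ in the last expectation according to \eqref{e:hyp}. Since $|b_i|\le2\sqrt{q_i}$, the error term contributes at most $2T\sqrt{p_J\Lambda}$, by Cauchy--Schwarz and \eqref{e:keep}. For the other terms, draw $g'\in\{\pm1\}^{R_j}$ with density $\|\Psi_{j-1}(g')\|_2^2$ relative to the uniform measure. Given the first $j-1$ steps, the mean of $g'_i$ is $b_i(\Psi_{j-1})$. Given only $R_j$, the vector $g'$ is uniform, by \eqref{e:keep} and because $\|\Psi_0(g)\|_2=1$ for every $g$.

Let $y$ be the restriction of $w\Phi_s(F_{j-1})$ to $R_j$. Given $R_j$ it takes at most $e^{h_s}$ values, and $\E\|y\|^2\le T_s^2\Lambda$. By \eqref{e:max}, the contribution of $\Phi_s$ is
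\[
\E\langle g',y\rangle\le\big(\E\langle g',y/\|y\|\rangle^2\big)^{1/2}\big(\E\|y\|^2\big)^{1/2}\le CT_s\sqrt{h_s\Lambda}.
\]
Since $r-j+1\ge r'$, substituting these bounds in \eqref{e:sum} proves \eqref{e:VJ}.
\end{proof}

A set $I$ is \emph{$\delta$-shattered} by a class of real functions if there is $h:I\to\mathbb R$ such that for every $I'\subset I$, some member of the class is at least $h+\delta$ on $I'$ and at most $h$ on $I\setminus I'$. We need the following weak form of a theorem of Rudelson and Vershynin \cite[Section 4]{RV}.

\begin{theorem}[\cite{RV}]\label{t:RV}
There is an absolute constant $0<c\le1$ with the following property. Let $0<\tau\le1$ and $v>0$. Suppose that a class of functions on an $m$-point set is bounded by $1$ and does not $c\tau$-shatter any set of size greater than $v$. Then it has a $\tau$-net in the uniform norm of size at most $\exp\big(Cv\log^2(2+\frac m{v\tau})\big)$.
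\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:all}]
Keep $k$, $L$ and $m_*$ fixed. For $l\ge1$, let $Q_l\ge1$ be the least number such that
\begin{equation}\label{e:Q}
\E\sum_{i=1}^mw_ig_iF_g(a_i)\le\Big(Q_l\,l\log n\cdot\E\sum_{i=1}^mw_i^2F_g(a_i)\Big)^{1/2}
\end{equation}
for all $m\le m_*$, all fixed $a_i\in G$ and $w_i\in\mathbb R$, and all maps $g\mapsto F_g\in\cF_l$. By Claim \ref{c:class}(i), Proposition \ref{p:rad} applies with $\log N\le2l\log n$. Taking $T=\sqrt{l+1}$ and no maps $\Phi_s$ shows that $Q_l$ is finite and $Q_1\le C$. We claim that for integers $t\ge2$ with $tl\le(k+2)^2$,
\begin{equation}\label{e:rec}
Q_{tl}\le C(t+L^4Q_l).
\end{equation}

Fix $a_1,\dots,a_m$, and regard all functions as vectors in $\mathbb R^m$. Suppose that $\{\sqrt F:F\in\cF_l\}$ $\delta$-shatters $I$. For $g\in\{\pm1\}^I$, let $F_g$ realize the subset $\{i:g_i=1\}$. Let $c_i^\pm$ be the conditional means of $F_g(a_i)$ given $g_i=\pm1$, and let $c_i=(c_i^++c_i^-)/2$. Then $\sqrt{c_i^+}-\sqrt{c_i^-}\ge\delta$, so
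\[
\E g_iF_g(a_i)=(c_i^+-c_i^-)/2\ge\delta\sqrt{c_i/2}.
\]
Now \eqref{e:Q} with $w_i=c_i^{-1/2}$ gives $|I|\le2Q_l\,l\log n/\delta^2$.

By Claim \ref{c:class}(ii), the map $\psi(x)=(x^2/t+1-1/t)^{1/2}$ takes square roots of members of $\cF_{tl}$ to square roots of members of $\cF_l$. It is convex and increasing on $[0,\infty)$. So for $x\ge0$ and $\delta\ge2\sqrt t$,
\[
\psi(x+\delta)-\psi(x)\ge\psi(\delta)-\psi(0)\ge\delta/(2\sqrt t).
\]
Hence, for $\delta\ge2\sqrt t$, every set $\delta$-shattered by $\{\sqrt F:F\in\cF_{tl}\}$ has size at most $\theta/\delta^2$, where $\theta=8Q_l\,tl\log n$.

Let $\delta_s=2^{s+1}\sqrt t/c$ for $s\ge0$. If $\delta_s\le\sqrt{tl+1}$, apply Theorem \ref{t:RV} after dividing by $\sqrt{tl+1}$. Here $v=\theta/(c\delta_s)^2\ge\log n$ and $\tau\ge1/(k+3)$, and $m\le m_*$. We obtain a $\delta_s$-net whose size has logarithm at most $CL^2\theta/\delta_s^2$. Let $f_s=\max\{0,y-\delta_s\}$, where $y$ is a net point nearest to $\sqrt F$. If $\delta_s>\sqrt{tl+1}$, let $f_s=0$. In both cases $f_s\ge0$ and $\sqrt F-2\delta_s\le f_s\le\sqrt F$.

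The maps $\Phi_s(F)=f_s^2-f_{s+1}^2$ satisfy \eqref{e:hyp} with $T=4\delta_0$ and $T_s=8\delta_s$. Only $O(L)$ of them are nonzero, and for these we may take $h_s=CL^2\theta/\delta_s^2$. Thus $\Gamma\le CL^2\sqrt\theta$, and Proposition \ref{p:rad} gives \eqref{e:rec}.

Take $t=\lceil\exp\sqrt{L\log L}\,\rceil\le k+2$ and $j=\lceil\log k/\log t\rceil$, so that $k\le t^j\le tk$. Iterating \eqref{e:rec} gives $Q_{t^j}\le t(CL^4)^{j+1}$. As $\cF_k\subset\cF_{t^j}$,
\[
Q_k\le t^2(CL^4)^{j+1}\le e^{C\sqrt{L\log L}}.
\]

Finally let the $a_i$ be random, let $m\le m_*$, and put $\kappa_0=Q_kk\log n$. Let $\mathcal R=\E\sup_F\sum_ig_iF(a_i)$, where $F$ ranges over the members of $\cF_k$ with $\av F\le1$. Symmetrization gives $\E Z_m\le2\mathcal R$ and $\E\sup_F\sum_iF(a_i)\le m+2\mathcal R$. Applying \eqref{e:Q} to the maximizers yields $\mathcal R\le\sqrt{\kappa_0(m+2\mathcal R)}$, so $\mathcal R\le\sqrt{\kappa_0m}+2\kappa_0$. Together with $Z_m\le m$, this gives $\E Z_m\le6\sqrt{\kappa_0m}$. Apply Proposition \ref{p:red} with $\kappa=36\kappa_0$.
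\end{proof}

\section{$Y_{A,k}$ for Elementary Abelian Groups}\label{s:lower}

As in \cite{BLLMR}, the obstruction is a subspace that contains too few points of $A$.

\begin{proof}[Proof of Theorem \ref{t:lower}]
Assume $n\ge K$. For distinct characters $\chi_0=1,\chi_1,\dots,\chi_k$ of $G$, the regular chain contains a line on which $U_i=\chi_i$ for all $i$. On the corresponding copy of $\mathbb C^K$ we have $\Mb=I$, so this copy lies in $W$. By Proposition \ref{p:var},
\begin{equation}\label{e:test}
\mu_{k-1}(Y_{A,k})\le\sum_{a\in A}\Big|\sum_iv_i\chi_i(a)\Big|^2\qquad(v\in\mathbb C^K,\ \|v\|=1).
\end{equation}
If $m<r$, some character $\chi\ne1$ is trivial on $A$, and the function $(1-\chi)/\sqrt2$ shows that the gap is zero. So assume $m\ge r$.

Let $u=\lfloor\log_2K\rfloor$ and $q=2^u-1$. Then $q\ge k/2$ and $u\ge\frac12\log K$. Let $V$ range over the $u$-dimensional spaces of characters, and let $V^\perp\subset G$ be the common kernel. Using $2^{-u/2}\sum_{\chi\in V}\chi$ in \eqref{e:test} gives $\mu_{k-1}(Y_{A,k})\le2^u|A\cap V^\perp|$. Since $m^2=o(n)$, independent samples are distinct with probability $1-o(1)$. It therefore suffices to show that the event
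\[
\mathcal E=\big\{\,|\{i:a_i\in V^\perp\}|<(1-\epsilon)2^{-u}m\text{ for some }V\,\big\}
\]
has probability $1-o(1)$.

Let $\epsilon'=\min\{2\epsilon,1\}>\epsilon$ and $h_V=1-\frac{\epsilon'}q\sum_{\chi\in V\setminus\{1\}}\chi$. This is a probability density on $G$, equal to $1-\epsilon'$ on $V^\perp$. Consider the density $\mathcal L=\E_V\prod_{i\le m}h_V(a_i)$ on $G^m$. By the law of large numbers, $\mathcal E$ has probability $1-o(1)$ under $\mathcal L$. It remains to show that $\E\mathcal L^2=1+o(1)$, since then $\E|\mathcal L-1|=o(1)$.

Two independent spaces $V,V'$ meet in dimension $j$ with probability $O_k(n^{-j})$. In that case $\av h_Vh_{V'}=1+(\epsilon'/q)^2(2^j-1)$. We have $2^j-1\le jq/u$ for $0\le j\le u$, and the assumption on $m$ gives $m\epsilon'^2\le\frac12qu\log n$. Hence $(\av h_Vh_{V'})^m\le n^{j/2}$, and
\[
\E\mathcal L^2=\E_{V,V'}\big(\av h_Vh_{V'}\big)^m\le1+\sum_{j=1}^uO_k(n^{-j/2})=1+o(1).\qedhere
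\]
\end{proof}

\section{Concluding Remarks}\label{s:con}

Theorems \ref{t:main} and \ref{t:lower} determine, up to an absolute constant, how many random elements guarantee a spectral gap of $(1-\epsilon)|A|$ in all large groups. We have not obtained the same bound when $k$ grows quickly with $n$. The nets and the group theoretic bounds of Section \ref{s:small} force $n_0(k)$ to be very large. The induction of Section \ref{s:all} avoids them, but loses a power of $\log k$ at each step. Theorem \ref{t:all} limits any possible discrepancy to a factor $k^{o(1)}$, and we expect that there is none.

\begin{conjecture}
Theorem \ref{t:main} holds with $n_0(k)=2$.
\end{conjecture}

\end{document}
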